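\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\R^N}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf An elementary proof of the threshold theorem\\ for Moser--Trudinger maximizers\\
under inhomogeneous constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximizing problem
\[
D_{N,\alpha}(a,b):=\sup_{u\in W^{1,N}(\RN),\ \|\nabla u\|_N^a+\|u\|_N^b=1}
\int_{\RN}\Phi_N\left(\alpha|u|^{N'}\right)dx,
\]
where $N\ge2$, $N'=\frac N{N-1}$, $a,b>0$, $\Phi_N(t)=\sum_{j\ge N-1}t^j/j!$, and $\alpha>0$ is at most
Moser's exponent $\alpha_N$. Ikoma, Ishiwata and Wadade proved that a threshold $\alpha_*$ separates
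non-existence from existence of maximizers, and they estimated $\alpha_*$ in terms of $a$ and $b$.
We give a short proof of their theorems, including the critical case $\alpha=\alpha_N$, $b<N$.
After a dilation, the direct method applies, and the convergence it requires follows from one explicit majorant.
Beyond basic real analysis we use only Schwarz symmetrization and Rellich's theorem.
In particular, no inequality of Moser--Trudinger type is assumed.

\bigskip\noindent
{\it Key words\,:} Moser--Trudinger inequality, maximizer, inhomogeneous constraint, direct method
\end{abstract}

\section{Introduction and main results}

Let $N\ge2$ and $N':=\frac N{N-1}$. On a bounded domain $\Omega\subset\RN$, functions in $W^{1,N}_0(\Omega)$ are
exponentially integrable \cite{Po,T,Y}. Moser \cite{M} found the sharp form of this fact: the integral
$\int_\Omega\exp(\alpha|u|^{N'})\,dx$ is bounded on $\{\|\nabla u\|_{L^N(\Omega)}=1\}$ exactly when
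\[
\alpha\le\alpha_N:=N\omega_{N-1}^{1/(N-1)},
\]
where $\omega_{N-1}$ is the area of the unit sphere of $\RN$.

Two versions on the whole space concern us. Write $\|\cdot\|_p$ for the norm of $L^p(\RN)$, and let
$\Phi_m(t):=\sum_{j\ge m-1}t^j/j!$. The first version is the scale-invariant inequality of Adachi and Tanaka
\cite{AT}. In the quantitative form obtained in \cite{CST,LLZ1}, it says that
\begin{equation}\label{AT}
C_{N,\alpha}:=\sup_{\|\nabla u\|_N=1}\frac1{\|u\|_N^N}\int_{\RN}\Phi_N\left(\alpha|u|^{N'}\right)dx
\le\frac{C(N)}{1-(\alpha/\alpha_N)^{N-1}}
\end{equation}
for $0<\alpha<\alpha_N$. The second version involves two exponents $a,b>0$ and the supremum
\begin{equation}\label{D}
D_{N,\alpha}(a,b):=\sup_{u\in W^{1,N}(\RN),\ \|\nabla u\|_N^a+\|u\|_N^b=1}
\int_{\RN}\Phi_N\left(\alpha|u|^{N'}\right)dx.
\end{equation}
It is finite if and only if $\alpha<\alpha_N$, or $\alpha=\alpha_N$ and $b\le N$.
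See \cite{LR,R} for $a=b=N$ and \cite{LLZ1} for the general case.

Maximizers exist for Moser's inequality \cite{CC,F,L} and for $C_{N,\alpha}$ \cite{INW}.
For \eqref{D} they may fail to exist, because a maximizing sequence can spread out and vanish.
Ishiwata \cite{I} showed that this happens when $N=a=b=2$ and $\alpha$ is small, while do \'O, Sani and Tarsi
\cite{DST} obtained maximizers for $\alpha=\alpha_N$, $a>N'$ and $b<N$.
Ikoma, Ishiwata and Wadade \cite{IIW} described the general situation by means of the number
\[
\alpha_*=\alpha_*(a,b,N):=\inf\{\alpha\in(0,\alpha_N]\mid D_{N,\alpha}(a,b)\text{ is attained}\},
\]
with $\inf\emptyset:=\infty$. The aim of this paper is a simpler proof of their two theorems.
The first one says that $\alpha_*$ is a threshold.

\begin{thm}[{\cite[Theorem 1.1]{IIW}}]\label{thm1}
Let $a,b>0$. In \emph{(i)} and \emph{(ii)}, assume that $\alpha_*<\alpha_N$.

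\smallskip\noindent
\emph{(i)} A maximizer for $D_{N,\alpha}(a,b)$ exists for every $\alpha\in(\alpha_*,\alpha_N)$.
If $b<N$, one also exists for $\alpha=\alpha_N$.

\smallskip\noindent
\emph{(ii)} The quantity $\frac{(N-1)!}{\alpha^{N-1}}D_{N,\alpha}(a,b)$ equals $1$ for $0<\alpha\le\alpha_*$.
On $(\alpha_*,\alpha_N)$ it is larger than $1$ and strictly increasing in $\alpha$. Consequently,
\begin{equation}\label{inf}
\alpha_*=\inf\left\{\alpha\in(0,\alpha_N)\,\Big|\,D_{N,\alpha}(a,b)>\frac{\alpha^{N-1}}{(N-1)!}\right\}.
\end{equation}

\noindent
\emph{(iii)} If $0<a_1\le a_2$ and $0<b_1\le b_2$, then $\alpha_*(a_1,b_1,N)\ge\alpha_*(a_2,b_2,N)$.
\end{thm}

The second theorem locates the threshold. It involves the Gagliardo--Nirenberg constant
\[
B_{GN}:=\sup_{u\in W^{1,N}(\RN)\setminus\{0\}}\frac{\|u\|_{NN'}^{NN'}}{\|u\|_N^N\|\nabla u\|_N^{N'}}
\qquad(\text{note that }NN'=N+N').
\]

\begin{thm}[{\cite[Theorem 1.2]{IIW}}]\label{thm2}
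\emph{(i)} If $a>N'$ and $b>0$, then $\alpha_*=0$.

\smallskip\noindent
\emph{(ii)} If $0<a\le N'$ and $b>0$, then $\alpha_*>0$.

\smallskip\noindent
\emph{(iii)} Given $\hat\alpha\in(0,\alpha_N)$ and $\hat b>\frac{N^2}{\hat\alpha B_{GN}}$, one can find
$a_0=a_0(\hat\alpha,\hat b,N)\in(0,N')$ such that $D_{N,\alpha}(a,b)$ has a maximizer whenever $(\alpha,a,b)$
lies in one of the sets
\[
A_1:=\{\alpha_N\}\times(a_0,N']\times[\hat b,N),\qquad
A_2:=[\hat\alpha,\alpha_N)\times(a_0,N']\times[\hat b,\infty).
\]
Thus $\alpha_*\le\hat\alpha<\alpha_N$ if $a_0<a\le N'$ and $b\ge\hat b$.
\end{thm}

\begin{rem}
(i) It is also shown in \cite{IIW} that $\frac{N^2}{\alpha_NB_{GN}}<N$, so that $A_1\ne\emptyset$ for suitable
$\hat\alpha$ and $\hat b$. Appendix \ref{app} contains a shorter verification.

\smallskip\noindent
(ii) We do not assume that $D_{N,\alpha}(a,b)$ is finite. In fact, Lemmas \ref{dilation} and \ref{critical}
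below reprove that $D_{N,\alpha_N}(a,b)<\infty$ for $b\le N$, without using Moser's inequality.
\end{rem}

We close the introduction by comparing our argument with the earlier ones.
The proof in \cite{IIW} relies on the Adachi--Tanaka inequality, Strauss' compactness lemma, a concentration
lemma from \cite{DST}, the growth rate of the Gagliardo--Nirenberg constants, and a maximizer for $B_{GN}$.
Non-existence is obtained there by differentiating the functional along an implicitly defined curve.
The shortest route to existence that we know of is due to Lam \cite{Lam} and Lam, Lu and Zhang \cite{LLZ2}.
See \cite[Section 2]{GL} and \cite{KLMS} for recent uses, and \cite{N} for power nonlinearities.
That route starts from the identity
\begin{equation}\label{LLZ}
D_{N,\alpha}(a,b)=\sup_{0<t<1}t^{-N}(1-t^a)^{N/b}\,C_{N,\alpha t^{N'}},
\end{equation}
which goes back to \cite{LLZ1}, and maximizes twice. It therefore needs a maximizer for each $C_{N,\beta}$,
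the continuity of $C_{N,\beta}$ in $\beta$, and its behavior at both ends of $(0,\alpha_N)$.
The bound \eqref{AT} at the upper end is deduced in \cite{LLZ1} from Moser's inequality.

We keep the dilation behind \eqref{LLZ}, but we maximize only once, and the constants $C_{N,\beta}$ never appear.
We work with a functional $F$ whose domain does not depend on $(\alpha,a,b)$ and whose values increase strictly
in each of these parameters. All the analysis then comes from the pointwise estimate \eqref{point},
which contains a free parameter. One choice of the parameter gives a majorant, and the majorant yields both
existence (by dominated convergence) and non-existence (by direct comparison).
A second choice gives a linear differential inequality, which excludes concentration when $\alpha=\alpha_N$.
None of the results listed in the previous paragraph is assumed.

Several ingredients are borrowed. The separation of the $L^N$ term, the level $\alpha^{N-1}/(N-1)!$ and the
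test functions $tV(tx)$ come from \cite{I,DST,IIW}. Our way of handling a loss of $L^N$ norm in the weak limit
is modeled on the treatment of $C_{N,\alpha}$ in \cite{INW}. H\"older's inequality in the logarithmic variable
is the starting point of \cite{M} and \cite{AT}. Lemma \ref{critical} is a form of the known bound \eqref{AT}.
In its proof, the parameter is chosen as a pointwise version of the truncation level in \cite{LLZ1}, and the
resulting estimate \eqref{zf} is akin to the exponential radial Sobolev inequality of \cite{IMN}.

\section{Proof of Theorem \ref{thm1}}

From now on $0<\alpha\le\alpha_N$ and $a,b>0$, and $C$ denotes positive constants that depend only on $N$. Put
\[
d_\alpha=d_\alpha(a,b):=\frac{(N-1)!}{\alpha^{N-1}}D_{N,\alpha}(a,b)\in(0,\infty].
\]
As in \cite{IIW}, the main step is the following criterion.

\begin{prop}\label{key}
Suppose that $\alpha<\alpha_N$, or that $\alpha=\alpha_N$ and $b<N$.
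If $d_\alpha(a,b)>1$, then $D_{N,\alpha}(a,b)$ is attained.
\end{prop}

We first reformulate the problem. Define
\begin{equation}\label{R}
R_\alpha(v):=\frac{(N-1)!}{\alpha^{N-1}}\int_{\RN}\Phi_{N+1}\left(\alpha|v|^{N'}\right)dx
=\sum_{k=1}^\infty\frac{(N-1)!\,\alpha^k}{(N-1+k)!}\|v\|_{N+kN'}^{N+kN'}.
\end{equation}
Then $d_\alpha$ is the supremum of $\|u\|_N^N+R_\alpha(u)$ under the constraint in \eqref{D}. On the set
\[
X:=\{v\in W^{1,N}(\RN)\setminus\{0\}\mid\|v\|_N\le1,\ \|\nabla v\|_N<1\}
\]
we consider the functional
\[
F(v)=F_{\alpha,a,b}(v):=\left(1-\|\nabla v\|_N^a\right)^{N/b}\left(1+R_\alpha(v)\right).
\]

\begin{lem}\label{dilation}
We have $d_\alpha=\sup_XF\ge1$. Moreover, $D_{N,\alpha}(a,b)$ is attained if and only if $F$ has a maximizer
in $X$.
\end{lem}

\begin{proof}
The dilation $v\mapsto v(\cdot/\lambda)$ preserves $\|\nabla v\|_N$ and multiplies both $\|v\|_N^N$ and
$R_\alpha(v)$ by $\lambda^N$. Hence each $v\in X$ has exactly one dilate $u$ satisfying the constraint, and
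\[
\|u\|_N^N+R_\alpha(u)=\left(1-\|\nabla v\|_N^a\right)^{N/b}\left(1+\frac{R_\alpha(v)}{\|v\|_N^N}\right)\ge F(v),
\]
with equality if $\|v\|_N=1$. Conversely, each $u$ satisfying the constraint is a dilate of some $v\in X$ with
$\|v\|_N=1$. So the two suprema agree, and if one is attained, so is the other.
Finally, for $v\in X$ we have $F(tv)\ge(1-t^a)^{N/b}\to1$ as $t\downarrow0$.
\end{proof}

Let $X^*$ be the set of non-negative, radial, radially non-increasing functions in $X$.
Recall that the Schwarz symmetrization $v^*$ of $|v|$, for $v\in W^{1,N}(\RN)$, belongs to $W^{1,N}(\RN)$, has
the same $L^p$ norms as $v$, and satisfies the P\'olya--Szeg\H{o} inequality
$\|\nabla v^*\|_N\le\|\nabla v\|_N$ (see \cite{BZ}). Thus $v\in X$ implies $v^*\in X^*$,
$R_\alpha(v^*)=R_\alpha(v)$ and $F(v^*)\ge F(v)$.

For $v\in X^*$ and $s\in\R$, set
\[
w(s):=\alpha_N^{1/N'}v(x)\quad\text{where }|x|=Ne^{-s/N},\qquad E(s):=\int_{-\infty}^s w'(\xi)^N\,d\xi.
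\]
The function $w$ is non-negative, non-decreasing and locally absolutely continuous.
The measure $dx$ becomes $\alpha_N^{N-1}e^{-s}ds$, and
\[
\int_\R w^Ne^{-s}\,ds=\|v\|_N^N\le1,\qquad E(\infty)=\|\nabla v\|_N^N.
\]
By monotonicity, $w(\sigma)^Ne^{-\sigma}\le\int_\sigma^\infty w^Ne^{-s}ds\le1$ for every $\sigma\in\R$.
Applying H\"older's inequality to $w(s)-w(\sigma)=\int_\sigma^sw'$, we obtain
\begin{equation}\label{point}
w(s)\le e^{\sigma/N}+E(s)^{1/N}(s-\sigma)^{1/N'}\qquad\text{for all }\sigma\le s.
\end{equation}

The first consequence of \eqref{point} is a majorant. Define $U$ by
\[
\alpha_N^{1/N'}U(x):=
\begin{cases}
N/|x|&\text{if }|x|\ge N,\\
1+\left(N\log(N/|x|)\right)^{1/N'}&\text{if }0<|x|<N,
\end{cases}
\]
and let $U_t(x):=tU(tx)$ for $t>0$.

\begin{lem}\label{majorant}
If $v\in X^*$ and $\|\nabla v\|_N\le t$, then $v\le U_t$.
Furthermore, $R_\alpha(U_t)=R_{\alpha t^{N'}}(U)<\infty$ whenever $\alpha t^{N'}<\alpha_N$.
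\end{lem}

\begin{proof}
The first claim is \eqref{point} with $\sigma=\min\{s,N\log t\}$ and $E(s)\le t^N$.
The identity follows from the series in \eqref{R}, because $\|U_t\|_p^p=t^{p-N}\|U\|_p^p$.
For $\beta<\alpha_N$, the function $\Phi_{N+1}(\beta U^{N'})$ is $O(|x|^{-N-N'})$ as $|x|\to\infty$, and it is at
most $\exp(\beta U^{N'})=|x|^{-N\beta/\alpha_N+o(1)}$ as $x\to0$. Hence it is integrable.
\end{proof}

Applying Lemma \ref{majorant} to $v^*$, we find that
\begin{equation}\label{finite}
R_\alpha(v)\le R_{\alpha t^{N'}}(U)<\infty\qquad\text{for }v\in X\text{ and }t=\|\nabla v\|_N.
\end{equation}
The second consequence of \eqref{point} is needed only for attainment at $\alpha=\alpha_N$.

\begin{lem}\label{critical}
Every $v\in X^*$ satisfies $R_{\alpha_N}(v)\le C\left(1-\|\nabla v\|_N^N\right)^{-1}$.
\end{lem}

\begin{proof}
Put $z:=w^{N'}$, $f:=e^{z-s}$ and $\delta:=1-E\in(0,1]$. For $s\le0$ we have $w\le1$, and hence
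$\Phi_{N+1}(z)\le z^{N-1}=w^N$. Therefore $f(0)\le e$ and
\[
\frac{R_{\alpha_N}(v)}{(N-1)!}=\int_\R\Phi_{N+1}(z)e^{-s}\,ds\le1+\int_0^\infty f\,ds.
\]
For $s\ge0$, take $\sigma=\log(\delta(s)/2)<0$ in \eqref{point}.
H\"older's inequality for sums of two terms gives
\[
w\le(e^\sigma+E)^{1/N}(1+s-\sigma)^{1/N'}
=\left(1-\frac\delta2\right)^{1/N}\left(1+s+\log\frac2\delta\right)^{1/N'}.
\]
Since $(1-\frac\delta2)^{-1/(N-1)}\ge1+\frac\delta{2N}$, this implies
$z+\frac{\delta z}{2N}\le1+s+\log\frac2\delta$, that is, $fe^{\delta z/(2N)}\le2e/\delta$.
Using $e^y\ge ey$, we get
\begin{equation}\label{zf}
zf\le\frac{4N}{\delta^2}\qquad\text{on }[0,\infty).
\end{equation}
By Young's inequality, $z'=N'z^{1/N}w'\le\frac12+Cz(w')^N$. As $(w')^N=-\delta'$, it follows from \eqref{zf} that
\[
f'+\frac f2=\left(z'-\frac12\right)f\le C\,\frac{(w')^N}{\delta^2}=C\left(\frac1\delta\right)'
\qquad\text{a.e.\ on }(0,\infty).
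\]
Integration over $(0,S)$ yields
$\frac12\int_0^Sf\,ds\le f(0)+C/\delta(S)\le e+C(1-\|\nabla v\|_N^N)^{-1}$, and we let $S\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Choose $v_n\in X^*$ with $F(v_n)\to d_\alpha$. Passing to a subsequence and using Rellich's theorem, we may
assume that $v_n\to v$ weakly in $W^{1,N}(\RN)$ and almost everywhere, and that
$t_n:=\|\nabla v_n\|_N\to\tau\in[0,1]$. If $\alpha=\alpha_N$ and $\tau=1$, then Lemma \ref{critical} and $b<N$ give
\[
F(v_n)\le C\,\frac{(1-t_n^a)^{N/b}}{1-t_n^N}\to0,
\]
which is impossible. So $\alpha\tau^{N'}<\alpha_N$ in all cases, and we fix $t>\tau$ with
$\alpha t^{N'}<\alpha_N$. By Lemma \ref{majorant}, $0\le v_n\le U_t$ for large $n$, and dominated convergence
shows that $R_\alpha(v_n)\to R_\alpha(v)<\infty$. Thus
\[
1<d_\alpha=(1-\tau^a)^{N/b}\left(1+R_\alpha(v)\right),
\]
which forces $\tau<1$ and $v\ne0$. By weak lower semicontinuity, $\|v\|_N\le1$ and $\|\nabla v\|_N\le\tau$.
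Hence $v\in X$ and $F(v)\ge d_\alpha$, and Lemma \ref{dilation} finishes the proof.
\end{proof}

It remains to vary the parameters. Fix $v\in X$. Then $0<\|\nabla v\|_N<1$, and $0<R_\alpha(v)<\infty$ by
\eqref{finite}. The definition of $F$ and the series in \eqref{R} therefore show that
\begin{equation}\label{mono}
F_{\alpha,a,b}(v)\ \text{ is strictly increasing in each of }\alpha,\ a\text{ and }b.
\end{equation}

\begin{lem}\label{threshold}
For $0<\alpha\le\alpha_N$, we have $d_\alpha(a,b)>1$ if and only if $\alpha>\alpha_*(a,b,N)$.
\end{lem}

\begin{proof}
If $d_\alpha>1$, then $F_{\alpha,a,b}(v)>1$ for some $v\in X$. By monotone convergence, $F_{\beta,a,b}(v)>1$ for
some $\beta\in(0,\alpha)$, and Proposition \ref{key} gives $\alpha_*\le\beta<\alpha$.
Conversely, if $\alpha>\alpha_*$, then $F_{\beta,a,b}$ has a maximizer $v\in X$ for some $\beta\in(0,\alpha)$.
By \eqref{mono}, $d_\alpha\ge F_{\alpha,a,b}(v)>d_\beta\ge1$.
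\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
(i) Combine Lemma \ref{threshold} with Proposition \ref{key}.

(ii) Since $d_\alpha\ge1$, Lemma \ref{threshold} shows that $d_\alpha=1$ for $\alpha\le\alpha_*$ and that
$d_\alpha>1$ for $\alpha>\alpha_*$. This gives \eqref{inf}. If $\alpha_*<\beta<\alpha<\alpha_N$, then
$F_{\beta,a,b}$ has a maximizer $v\in X$ by (i), and $d_\alpha\ge F_{\alpha,a,b}(v)>d_\beta$ by \eqref{mono}.

(iii) We may assume that $(a_1,b_1)\ne(a_2,b_2)$ and $\alpha_*(a_1,b_1,N)<\infty$.
Take any $\alpha\in(0,\alpha_N]$ for which $F_{\alpha,a_1,b_1}$ has a maximizer $v\in X$. By \eqref{mono},
\[
d_\alpha(a_2,b_2)\ge F_{\alpha,a_2,b_2}(v)>d_\alpha(a_1,b_1)\ge1,
\]
so $\alpha_*(a_2,b_2,N)<\alpha$ by Lemma \ref{threshold}. The infimum of these $\alpha$ is $\alpha_*(a_1,b_1,N)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

When $t=\|\nabla v\|_N$ is small, the first factor of $F(v)$ loses an amount of order $t^a$, and the best
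possible gain in the second factor is of order $t^{N'}$. The next two propositions make this precise.

\begin{prop}\label{above}
Suppose that $a>N'$, or that $a=N'$ and $b>\frac{N^2}{\alpha B_{GN}}$.
Then $F_{\alpha,a,b}(v)>1$ for some $v\in X$.
\end{prop}

\begin{proof}
Take $V\in W^{1,N}(\RN)$ with $\|V\|_N=\|\nabla V\|_N=1$, and let $V_t(x):=tV(tx)$ for $0<t<1$.
Then $\|V_t\|_N=1$ and $\|\nabla V_t\|_N=t$, so $V_t\in X$. Put $B:=\|V\|_{NN'}^{NN'}>0$.
Keeping only the term $k=1$ in \eqref{R} and using $a\ge N'$, we obtain, as $t\downarrow0$,
\[
F(V_t)\ge(1-t^a)^{N/b}\left(1+\frac{\alpha B}Nt^{N'}\right)
=1-\frac Nbt^a+\frac{\alpha B}Nt^{N'}+o(t^{N'}).
\]
This exceeds $1$ for small $t$ if $a>N'$, and also if $a=N'$ and $B>\frac{N^2}{\alpha b}$.
The quotient defining $B_{GN}$ is invariant under dilations and under multiplication by constants, so $V$ can be
chosen with $B$ arbitrarily close to $B_{GN}$. This settles both cases.
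\end{proof}

\begin{prop}\label{below}
Let $a\le N'$, $\beta:=\alpha_N/2$ and $K:=R_\beta(U)/\beta\in(0,\infty)$.
If $\alpha\le\min\{\beta,\frac N{Kb}\}$, then $D_{N,\alpha}(a,b)$ is not attained.
\end{prop}

\begin{proof}
Let $v\in X$ and $t:=\|\nabla v\|_N\in(0,1)$. By \eqref{R}, $R_\gamma(U)/\gamma$ increases with $\gamma$.
So \eqref{finite} gives $R_\alpha(v)\le K\alpha t^{N'}\le K\alpha t^a$, and
\[
F(v)\le(1-t^a)^{N/b}(1+K\alpha t^a)<\exp\left(-\frac Nbt^a+K\alpha t^a\right)\le1.
\]
Since $\sup_XF\ge1$, no $v\in X$ maximizes $F$. Now apply Lemma \ref{dilation}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Proposition \ref{above} and Lemma \ref{threshold} give (i), and Proposition \ref{below} gives (ii).
For (iii), Proposition \ref{above} provides $v\in X$ with $F_{\hat\alpha,N',\hat b}(v)>1$.
By continuity in $a$, there is $a_0\in(0,N')$ with $F_{\hat\alpha,a_0,\hat b}(v)>1$.
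Then \eqref{mono} shows that $d_\alpha(a,b)>1$ on $A_1\cup A_2$, and Proposition \ref{key} applies at every
point of this set.
\end{proof}

\appendix

\section{Proof of \texorpdfstring{$N^2/(\alpha_NB_{GN})<N$}{the bound on the Gagliardo-Nirenberg constant}}
\label{app}

Write $I(g):=\int_0^\infty g(r)r^{N-1}dr$. Testing $B_{GN}$ with a positive radial function $u$ gives
\[
\left(\frac N{\alpha_NB_{GN}}\right)^{N-1}\le Q(u):=\left(\frac{I(u^N)}{I(u^{NN'})}\right)^{N-1}I(|u'|^N),
\]
so it is enough to find $u$ with $Q(u)<1$.

For $N=2$, take $u=(1+r^2)^{-2}$. Then $I(u^2)=\frac16$, $I(u^4)=\frac1{14}$ and $I(|u'|^2)=\frac25$,
so $Q(u)=\frac{14}{15}$.

For $N\ge3$, take $u=\exp(-r^{N'})$. The substitution $y=r^{N'}$ gives $I(u^p)=\frac{(N-1)!}Np^{1-N}$ and
$I(|u'|^N)=(N')^{N-1}\frac{(N-1)!}{N^N}$. Hence
\[
Q(u)=q_N:=\left(\frac N{N-1}\right)^{N(N-1)}\frac{(N-1)!}{N^N}.
\]
This sequence has $q_2=1$, and for every $N\ge2$,
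\[
\left(\frac{q_{N+1}}{q_N}\right)^{\frac1{N-1}}=\left(1+\frac1N\right)\left(1-\frac1{N^2}\right)^N
<e^{1/N}e^{-1/N}=1.
\]
Therefore $q_N<1$ for all $N\ge3$.

\end{document}
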